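\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\ebox}{\hfill$\square$\medskip}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Decay of the energy for large spherically symmetric solutions of the compressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spherically symmetric solutions of the three-dimensional isentropic Euler equations with positive far-field density, finite energy and finite entropy production are shown to lose all of their energy. No smallness, boundedness or spatial decay is assumed, and vacuum and the origin are allowed. The proof combines weighted energy estimates with a bilinear estimate for entropy pairs.
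\end{abstract}

\section{Introduction}

We study the spherically symmetric isentropic Euler equations in $\mathbb R^3$,
\begin{equation}\label{Euler}
\partial_t(r^2\rho)+\partial_r(r^2m)=0,\qquad
\partial_t(r^2m)+\partial_r\big(r^2(\rho u^2+p)\big)=2rp
\end{equation}
for $(t,r)\in Q:=(0,\infty)^2$, where $m=\rho u$, $p=\rho^\gamma/\gamma$ and $1<\gamma\le3$. At infinity the gas is at rest with density $1$. The energy relative to this state is
\[
E(t):=\int_0^\infty e\,r^2dr,\qquad e:=\frac12\rho u^2+\Pi,\qquad
\Pi:=\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma(\gamma-1)}.
\]
Smooth solutions break down in general \cite{Sideris}, and they can become unbounded at the origin \cite{MRRS}. The large time behavior is therefore a question about weak solutions. Landau \cite{Landau} predicted that a spherical sound wave, however weak, develops shocks and then decays faster than a linear wave. This leads one to expect that $E(t)\to0$ for all data. We prove that this is so.

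The linearized system obeys the local energy estimate
\begin{equation}\label{KSS}
\frac1R\iint_{r<R}e\,r^2drdt\lesssim E(0)
\end{equation}
of Morawetz \cite{Morawetz} and Keel, Smith and Sogge \cite{KSS}. Its incoming component $b=(u-\rho+1)/2$ also obeys
\begin{equation}\label{Ghost}
\frac1R\iint_{|r-t|<R}b^2r^2drdt\lesssim E(0),
\end{equation}
which is the estimate for tangential derivatives of Alinhac \cite{Alinhac} and Lindblad and Rodnianski \cite{LR}. The two are used together for small smooth solutions by Lindblad, Nakamura and Sogge \cite{LNS}, where Sobolev inequalities control the nonlinear errors. A weak solution has no derivatives to spend. Our substitute is
\begin{equation}\label{Key}
\int_J\int_R^{2R}\min(e,e^3)\,r^2drdt\lesssim R^{-2}\Big(1+\frac1R\int_J\int_{R/2}^{4R}e\,r^2drdt\Big)
\end{equation}
for $R\ge1$ and any time interval $J$ (see Lemma \ref{L-Int}). It shows that a large solution has small amplitude on average at large radii.

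\subsection{Local energy decay}

Put $\theta=(\gamma-1)/2$, and let $c=\rho^\theta$ be the sound speed. Let $\av{\cdot}$ be the average over $s\in[-1,1]$ with density proportional to $(1-s^2)^{(3-\gamma)/(2\gamma-2)}$, and put $\xi=u+cs/\theta$. The weak entropy pairs of Lions, Perthame and Tadmor \cite{LPT} and their geometric source terms are
\[
\eta^\psi=\rho\av{\psi(\xi)},\qquad q^\psi=\rho\av{(u+cs)\psi(\xi)},\qquad
S^\psi=\rho c\av{s(\psi(\xi)-u\psi'(\xi))}.
\]
Let $\Psi$ be the set of smooth $\psi$ such that $\psi'$ equals a single constant outside a bounded interval. By a \emph{solution} we mean a measurable pair $(\rho,u)$, $\rho\ge0$, with the following properties.
\begin{itemize}
\item[(S1)] $E_0:=\operatorname{ess\,sup}E(t)<\infty$, and $\rho^{\gamma+1}\in L^1_{\rm loc}(Q)$.
\item[(S2)] No mass is created at the origin: $M:=\int_0^r(\rho-1)r'^2dr'$ satisfies $\partial_tM=-r^2m$.
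\item[(S3)] There is a finite measure $\mu\ge0$ on $Q$ such that, for every $\psi\in\Psi$,
\begin{equation}\label{Bal}
\mu^\psi:=\partial_t(r^2\eta^\psi)+\partial_r(r^2q^\psi)-2rS^\psi
\quad\text{satisfies}\quad |\mu^\psi|\le\|\psi''\|_\infty\,\mu .
\end{equation}
\end{itemize}
The choices $\psi=1$ and $\psi=\xi$ give \eqref{Euler}. Suppose that the usual entropy inequality $\mu^\psi\le0$ holds for all convex $\psi$ with bounded $\psi''$. Applying it to $\|\psi''\|_\infty\xi^2/2\pm\psi$ gives \eqref{Bal}, with $\mu$ the dissipation of mechanical energy. In that case (S3) only says that the total dissipation is finite. We shall not need the sign of $\mu^\psi$.

\begin{theorem}\label{T1}
There are $\kappa=\kappa(\gamma)>0$ and $C=C(\gamma,E_0,\mu(Q))$ such that every solution satisfies
\[
\int_J\int_0^Re\,r^2drdt\le C\,(R+T^{1-\kappa})
\]
for all $R\ge1$ and all intervals $J\subset(0,\infty)$ of length $T\ge1$.
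\end{theorem}

Global radial solutions with large finite energy were constructed by LeFloch and Westdickenberg \cite{LW} and Chen and Perepelitsa \cite{CP} with vacuum at infinity, and by Chen and Wang \cite{CW} with positive density at infinity. Section 6.2 shows that the last construction yields (S1)--(S3). The local integrability estimates in these works have constants that depend on the length of the time interval, and they give no decay.

\subsection{Dissipation of the total energy}

\begin{theorem}\label{T2}
Every solution satisfies
\[
\lim_{T\to\infty}\frac1T\int_0^TE(t)\,dt=0 .
\]
In particular, if $E$ is nonincreasing, then $E(t)\to0$ as $t\to\infty$.
\end{theorem}

Thus no energy stays in a bounded region and none reaches infinity as sound. The state of rest is the only solution which is periodic in time or has constant energy. The theorem is false for the linearized system. It is also false in four or more dimensions, where small smooth radial data give global classical solutions \cite{Klainerman}.

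In one dimension, decay is known for solutions of small oscillation \cite{GL} and for bounded periodic solutions \cite{CF}. In three dimensions, Yin \cite{Yin} continued small radial solutions for a short time beyond the first shock. Ginsberg and Rodnianski \cite{GR} proved Landau's law for irrotational flows near a profile with two shocks. Their theorem needs no symmetry and gives a rate, whereas ours needs symmetry and gives no rate. We know of no earlier decay result for arbitrary large data in three dimensions with positive far-field density.

Several devices below come from earlier work. The bilinear identity of Lemma \ref{L-Bil} is that of Varadhan, in the form used by Golse and Perthame \cite{GP}. Odd functions $\psi$ are used to bound fluxes in \cite{LPT,CP}. For Burgers' equation, the entropy balance is paired with the potential of the solution in \cite{DOW}. Lemma \ref{L-Rad} is a nonlinear form of the channels of energy of \cite{DKM}. The main new ingredient is the positivity in Lemma \ref{L-Ent}.

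\subsection{Notation}

We write $\sigma=\rho-1$, $P=p-1/\gamma=\sigma+2\theta\Pi$ and $H=(\rho^{\gamma-1}-1)/(\gamma-1)$. A tilde means that the value at $(\rho,u)=(1,0)$ is subtracted. Since $S^\psi=q^\psi$ at that state, \eqref{Bal} also holds for $(\tilde\eta^\psi,\tilde q^\psi,\tilde S^\psi)$. We put
\[
[\psi_1,\psi_2]:=\tilde\eta^{\psi_1}\tilde q^{\psi_2}-\tilde\eta^{\psi_2}\tilde q^{\psi_1}.
\]
Fix a small $e_*=e_*(\gamma)>0$, so that $\{e\le e_*\}$ is a small neighborhood of $(1,0)$. For $3\le j\le6$, we define
\[
\begin{array}{llll}
a=\frac12\big(u+\frac{c-1}\theta\big),& b=\frac12\big(u-\frac{c-1}\theta\big),& d_j=e^{j/2}&\text{if } e\le e_*,\\[3pt]
a=0,& b=0,& d_j=e+\rho^{\gamma+1}&\text{if } e>e_* .
\end{array}
\]
For a time interval $J$, let
\[
\F_J(R):=\frac1R\int_J\int_{R/2}^{4R}e\,r^2drdt,\qquad\text{so that}\qquad \F_J(R)\le E_0|J|/R .
\]
A time $t$ is \emph{regular} if it is a Lebesgue point of $t\mapsto(r^2\rho,r^2m)\in L^1_{\rm loc}[0,\infty)$, if $E(t)\le E_0$, and if $\mu(\{t\}\times(0,\infty))=0$. Almost every time is regular. Balance laws are always integrated between regular times; this is legitimate because each $\eta^\psi$, $\psi\in\Psi$, is Lipschitz in $(\rho,m)$. Implicit constants depend only on $\gamma$, $E_0$, $\mu(Q)$ and the functions $\psi$ involved, unless we indicate otherwise.

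Sections 2 and 4 collect the estimates for Theorems \ref{T1} and \ref{T2}, which are proved in Sections 3 and 5. Section 6 contains two appendices, on an algebraic inequality and on vanishing viscosity limits.

\section{Estimates needed for Theorem \ref{T1}}

\subsection{Entropy pairs}

\begin{lemma}\label{L-Size}
For $\psi,\psi_1,\psi_2\in\Psi$, we have
\[
|\tilde\eta^\psi|+|\tilde q^\psi|+|\tilde S^\psi|\lesssim e+\sqrt e,\qquad
|[\psi_1,\psi_2]|\lesssim1+e+\rho^{\gamma+1}.
\]
\end{lemma}

\proof
The functions $\eta^\psi,q^\psi,S^\psi$ are smooth near $(1,0)$ and are $O(\rho(1+u^2+c^2))=O(1+e)$. This gives the first bound. Averaging in two independent variables, we have
\begin{equation}\label{Kin}
\eta^{\psi_1}q^{\psi_2}-\eta^{\psi_2}q^{\psi_1}
=\frac\theta2\rho^2\big\langle\!\big\langle(\xi'-\xi)\big(\psi_1(\xi)\psi_2(\xi')-\psi_1(\xi')\psi_2(\xi)\big)\big\rangle\!\big\rangle .
\end{equation}
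Write $\psi_j=k_j\xi+\omega_j$ with $\omega_j'$ compactly supported. Then $(1+|\xi|)|\omega_j(\xi)-\omega_j(\xi')|\lesssim|\xi-\xi'|$, so the quantity averaged in \eqref{Kin} is $O(|\xi-\xi'|^2)=O(c^2)$. Thus \eqref{Kin} is $O(\rho^{\gamma+1})$. It differs from $[\psi_1,\psi_2]$ by $O(1+e)$.
\ebox

Since $\av{s^2}=\theta/\gamma$, the polynomial $\xi^2/2-1/(2\theta)$ has the relative triple $(\tilde\eta,\tilde q,\tilde S)=(e,u(e+P),0)$. The polynomial $\gamma\xi^3/6-\xi/(2\theta)$ has the relative triple
\begin{equation}\label{Cubic}
\hat\eta=\rho u\Big(\frac\gamma6u^2+H\Big),\qquad
\hat q=u\hat\eta+\frac12\rho^\gamma u^2+\Gamma,\qquad
\hat S=\Gamma-\frac12\rho^\gamma u^2,
\end{equation}
where $\Gamma(\rho)=\int_1^\rho s^{\gamma-1}H(s)\,ds$. We truncate these polynomials. Let $\chi_0\in C_0^\infty(\mathbb R)$ be even and equal to $1$ for $|\xi|\le1+1/\theta$. Let $\omega$ be smooth, even and nondecreasing in $|\xi|$, with $\omega=0$ exactly for $|\xi|\le1/\theta$ and $\omega=1$ for large $|\xi|$. Put
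\[
\psi_0=\chi_0(\xi)\Big(\frac{\xi^2}2-\frac1{2\theta}\Big),\qquad
\psi_*=\chi_0(\xi)\Big(\frac{\gamma\xi^3}6-\frac\xi{2\theta}\Big)+\Lambda_1\xi\omega(\xi).
\]
Denote their relative triples by $(\eta_0,q_0,S_0)$ and $(\eta_*,q_*,S_*)$, and let $\eta_\pm=\eta_0\pm\eta_*$, and likewise $q_\pm$, $S_\pm$. The first triple equals $(e,u(e+P),0)$ near $(1,0)$. The second agrees with \eqref{Cubic} to infinite order at $(1,0)$. Hence these triples, and those of $\omega$ and $\xi\omega$, are $O(e)$. Taylor expansion gives, for all states,
\begin{equation}\label{Taylor}
\begin{gathered}
e=a^2+b^2+O(d_3)=\tfrac12(\sigma^2+\rho u^2)+O(d_3),\qquad |\eta_0-e|+|S_0|\lesssim d_6,\\
q_*=e+O(d_3),\qquad \sigma P=\sigma^2+O(d_3),\\
2S_*=\sigma^2-\rho u^2+O(d_3)=-4ab+O(d_3),\\
\eta_+=2a^2+O(d_3),\qquad \eta_-=2b^2+O(d_3),\qquad q_\pm=\pm\eta_\pm+O(d_3).
\end{gathered}
\end{equation}

\begin{lemma}\label{L-Ent}
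The constants $\Lambda_1,\Lambda_2>0$ can be chosen so that, for all states,
\[
(1)\quad q_*\gtrsim e,\qquad\qquad
(2)\quad [\psi_0,\psi_*]+\Lambda_2[\omega,\xi\omega]\gtrsim a^2b^2+d_6 .
\]
\end{lemma}

\proof
Let $\Sigma=\{\rho>0,\ \theta|u|+c\le1\}$. On $\Sigma$ the truncations have no effect, and $\rho\le1$.

(1) Write $q_*=q'+\Lambda_1q^{\xi\omega}$ with $\Lambda_1\ge1$. Since $\xi\omega$ is odd and nondecreasing, $q^{\xi\omega}=\rho u\av{\xi\omega}+\rho c\av{s\,\xi\omega}$ is nonnegative, and it is positive off $\Sigma$ when $\rho>0$. Moreover
\[
q^{\xi\omega}=\rho u^2+p+O(\rho(|u|+c)),\qquad q'=\Gamma(0)+O(\rho(1+c)),\qquad\Gamma(0)>0 .
\]
So (1) holds for small $\rho$, and for large $|u|+c$. It also holds near $(1,0)$, where $q'=\hat q=e+O(e^{3/2})$. The remaining states form a compact set. On its intersection with $\Sigma$ we have $q'=\hat q>0$ by Lemma \ref{L-Alg}. Therefore (1) holds there when $\Lambda_1$ is large.

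(2) By \eqref{Kin},
\[
[\omega,\xi\omega]=\frac\theta2\rho^2\big\langle\!\big\langle(\xi-\xi')^2\omega(\xi)\omega(\xi')\big\rangle\!\big\rangle .
\]
This is nonnegative, positive off $\Sigma$ when $\rho>0$, and $\gtrsim\rho^{\gamma+1}$ for large $c$. Near $(1,0)$, (2) follows from Lemma \ref{L-Alg}. If $|u|\ge c/\theta+C$ with $C$ large, then $\eta_0=1/\gamma$ and $q_0=0$. Hence $[\psi_0,\psi_*]=q_*/\gamma\gtrsim e$, and (2) holds.

Let $|u|\le c/\theta+C$. For small $\rho$ we have $[\psi_0,\psi_*]=\Gamma(0)/\gamma+O(\rho)$. For large $\rho$ we have $[\psi_0,\psi_*]=O(\rho^{\gamma+1})$, which is dominated by the second term when $\Lambda_2$ is large. The remaining states form a compact set, and $[\psi_0,\psi_*]>0$ on its intersection with $\Sigma$ by Lemma \ref{L-Alg}. Increasing $\Lambda_2$ completes the proof.
\ebox

\subsection{A bilinear identity}

Let $\psi_1,\psi_2\in\Psi$ and $J=[t_1,t_2]$. Let $\chi_1,\chi_2$ be smooth functions of $(t,r)$, defined for $t$ near $J$, which vanish for $r$ outside a compact subset of $(0,\infty)$. Put $A_j=\chi_j\tilde\eta^{\psi_j}$ and $B_j=\chi_j\tilde q^{\psi_j}$. Then
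\begin{gather*}
\partial_tA_j+\partial_rB_j=G_j+\chi_jr^{-2}\mu^{\psi_j},\\
G_j:=\tilde\eta^{\psi_j}\partial_t\chi_j+\tilde q^{\psi_j}\partial_r\chi_j+\frac2r\chi_j(\tilde S^{\psi_j}-\tilde q^{\psi_j}).
\end{gather*}
Define
\[
\Theta_1=\int_r^\infty A_1\,dr',\quad \Theta_2=\int_0^rA_2\,dr',\quad
\M(t)=\int\Theta_1A_2\,dr,\quad n_j=\|\psi_j''\|_\infty\int_{t\in J}\frac{|\chi_j|}{r^2}\,d\mu .
\]

\begin{lemma}\label{L-Bil}
If $t_1$ and $t_2$ are regular, then
\begin{multline*}
\Big|\M(t_2)-\M(t_1)+\int_J\!\int\big\{\chi_1\chi_2[\psi_1,\psi_2]-\Theta_1G_2-\Theta_2G_1\big\}drdt\Big|\\
\le\|\Theta_1\|_\infty n_2+\|\Theta_2\|_\infty n_1 .
\end{multline*}
\end{lemma}

\proof
For smooth fields, integration by parts gives
\[
\M'=\int\big\{\Theta_1(\partial_tA_2+\partial_rB_2)+\Theta_2(\partial_tA_1+\partial_rB_1)-(A_1B_2-A_2B_1)\big\}dr .
\]
If $\psi_1,\psi_2$ have compact support, then $|A_j|+|B_j|\lesssim1+\rho^{1+\theta}$, which is locally square integrable by (S1). The lemma follows in this case by mollification in $(t,r)$.

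In general, apply this to $\psi_j(\xi)\chi_0(\xi/n)$ and let $n\to\infty$. The second derivatives are bounded by $\|\psi_j''\|_\infty+O(1/n)$. The entropies change by $O((1+e)/n)$, so $\Theta_j$ converges uniformly. The terms $G_j$ converge in $L^1$ by dominated convergence. The truncation multiplies the quantity averaged in \eqref{Kin} by $\chi_0(\xi/n)\chi_0(\xi'/n)$. Hence the brackets are $O(1+e+\rho^{\gamma+1})$ uniformly in $n$, and they converge in $L^1_{\rm loc}$.
\ebox

\subsection{Estimates for the nonlinear errors}

\begin{lemma}\label{L-Int}
For $R\ge1$, any bounded interval $J$ and $j=3,4,5$,
\begin{align}
\int_J\int_R^{2R}(a^2b^2+d_6)\,r^2drdt&\lesssim R^{-2}(1+\F_J(R)),\label{Six}\\
\int_J\int_R^{2R}d_j\,r^2drdt&\lesssim R^{(10-3j)/4}(1+\F_J(R)).\label{Three}
\end{align}
\end{lemma}

\proof
Apply Lemma \ref{L-Bil} to the two pairs in Lemma \ref{L-Ent} (2). Take $\chi_1=\chi_2$ to be a cutoff in $r/R$, equal to $1$ on $[R,2R]$ and supported in $[R/2,4R]$. All four triples are $O(e)$. Hence
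\[
|\Theta_j|+n_j\lesssim R^{-2},\qquad|\M|\lesssim R^{-4},\qquad\iint|G_j|\lesssim R^{-2}\F_J(R).
\]
This gives \eqref{Six}. Where $e\le e_*$ we have $d_j=e^{(6-j)/4}d_6^{(j-2)/4}$, and elsewhere $d_j=d_6$. So \eqref{Three} follows from H\"older's inequality.
\ebox

\subsection{Identities for the potentials}

Put $\phi=-\int_r^\infty m\,dr'$ and $N=\int_r^\infty2\rho u^2\,dr'/r'$. By \eqref{Euler},
\begin{equation}\label{phi}
\partial_r\phi=m,\qquad \partial_t\phi=N-\rho u^2-P .
\end{equation}
Since $|\sigma|+|m|\lesssim e+\sqrt e$, the Schwarz and Hardy inequalities give, for $r\ge1$,
\begin{equation}\label{Hardy}
|M|\lesssim r^{3/2},\quad|\phi|\lesssim r^{-1/2},\quad N\lesssim r^{-3},\quad
\int_1^\infty(r^{-4}M^2+\phi^2)\,dr\lesssim1 .
\end{equation}

\begin{lemma}\label{L-Pot}
In the sense of distributions on $Q$,
\begin{align}
\partial_t(r^2\sigma\phi)+\partial_r(r^2m\phi)&=r^2(\rho u^2-\sigma P+\sigma N),\label{Eq-phi}\\
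\partial_t(Mm)+\partial_r\big(M(\rho u^2+P)\big)&=r^2(\sigma P-\rho u^2)-2M\rho u^2/r .\label{Eq-M}
\end{align}
\end{lemma}

\proof
Use Lemma \ref{L-Bil} with $\psi_1=\xi$ and $\psi_2=1$, so that $n_j=0$ and $[\xi,1]=\rho u^2-\sigma P$. Let $\chi_2$ be $r^2$ times a test function. Let $\chi_1(r)$ equal $1$ from the support of $\chi_2$ up to a radius $R$ and vanish beyond $2R$. The outer cutoff contributes $O(R^{-1/2})$, and $R\to\infty$ gives \eqref{Eq-phi}.

The functions $M$ and $\phi$ are locally bounded and lie in $W^{1,1}_{\rm loc}$. By (S2) and \eqref{phi}, the identity $\partial_t\partial_r(M\phi)=\partial_r\partial_t(M\phi)$ reads
\[
\partial_t(r^2\sigma\phi+Mm)=\partial_r\big(-r^2m\phi+M(N-\rho u^2-P)\big).
\]
Subtracting \eqref{Eq-phi} gives \eqref{Eq-M}.
\ebox

\section{Multiplier argument for Theorem \ref{T1}}

Since $|S_*|\lesssim e\lesssim q_*$, we can fix $K=K(\gamma)\ge3$ with $Kq_*-2|S_*|\ge q_*$. The theorem follows from three estimates, for large, intermediate and small radii.

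\begin{proposition}\label{P1}
Let $|J|=T\ge1$. Then the following estimates hold.
\begin{itemize}
\item[(1)] $\F_J(R)\lesssim1+TR^{-3}$ for $R\ge1$.
\item[(2)] $\displaystyle\int_J\int_0^R\min(r^{K-1},r^{3/2})\,e\,r^2drdt\lesssim R^{5/2}(1+\F_J(R))$ for large $R$.
\item[(3)] $\displaystyle\int_J\int_0^\delta e\,r^2drdt\lesssim1+\delta^3T+\int_J\int_\delta^{2\delta}e\,r^2drdt$ for $0<\delta\le1$.
\end{itemize}
\end{proposition}

\subsection{Proof of Theorem \ref{T1}}

We may assume that $T$ is large. Summing (1) over dyadic radii, we see that the region $T^{1/3}\le r\le R$ contributes $O(R)$. By (1) and (2) at the radius $T^{1/3}$, the region $\delta\le r\le T^{1/3}$ contributes $O(\delta^{1-K}T^{5/6})$. By (3), the region $r\le\delta$ contributes $O(1+\delta^3T+\delta^{1-K}T^{5/6})$. The choice $\delta=T^{-1/(6K+12)}$ gives the theorem with $\kappa=1/(2K+4)$.
\ebox

\subsection{Proof of Proposition \ref{P1}}

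For a bounded weight $f(r)\ge0$, \eqref{Bal} gives
\begin{equation}\label{Mor}
\int_J\int\Big(f'q_*+\frac{2f}rS_*\Big)r^2drdt=O(\|f\|_\infty).
\end{equation}
The weights below do not have compact support in $(0,\infty)$. They are justified by cutoffs at $r\to0$ and $r\to\infty$, whose errors vanish by (S1) and \eqref{Hardy}.

\medskip
(1) We may assume $R\ge R_0$, where $R_0$ is a large constant. Let $\bar f=r^3/(R+r)^3$. With $\tau=R/(R+r)$, we have
\[
r\bar f'=3\tau\bar f,\qquad r^3\bar f'''=6\tau(10\tau^2-12\tau+3)\bar f\le6\bar f,\qquad r^j|\bar f^{(j)}|\lesssim\bar f .
\]
Let $f$ be $\bar f$ times a fixed cutoff which is $0$ for $r\le1$ and $1$ for $r\ge2$. Put
\[
h_0=f/r-f'/2,\qquad h=h_0+\varepsilon f',
\]
where $\varepsilon>0$ is small. Multiply \eqref{Eq-M} by $h$ and integrate. The boundary terms $\int hMm\,dr$ are $O(1)$ by \eqref{Hardy}. In the term $h'M(\rho u^2+P)$, write $\rho u^2+P=\sigma+O(e)$ and $M\sigma=\partial_r(M^2)/(2r^2)$, and integrate by parts. Subtracting the result from \eqref{Mor}, and using \eqref{Taylor} and \eqref{Hardy}, we obtain
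\begin{multline}\label{Mor2}
\int_J\int\Big\{\varepsilon f'\rho u^2r^2+(1-\varepsilon)f'\sigma^2r^2+\frac12\Big(\frac{h'}{r^2}\Big)'M^2\Big\}drdt\\
\lesssim1+\int_J\int_1^\infty\frac{\bar f}r(d_3+r^{-3/2}e)\,r^2drdt .
\end{multline}
Put $v=M/r$, so that $r\sigma=v_r+v/r$. Another integration by parts gives
\[
\int\Big\{f'\sigma^2r^2+\frac12\Big(\frac{h_0'}{r^2}\Big)'M^2\Big\}dr
=\int\Big\{f'v_r^2+\Big(\frac{2f}{r^3}-\frac{f'''}4\Big)v^2\Big\}dr .
\]
For $r\ge2$, the last integrand is at least $f'v_r^2+fv^2/(2r^3)$. This dominates $f'\sigma^2r^2$ and $|(f''/r^2)'|M^2$ up to a constant. For $1\le r\le2$ all weights are $O(R^{-3})$, and this region contributes $O(TR^{-3})$ by \eqref{Six} and \eqref{Hardy}.

Fix $\varepsilon$ small. We use $e\lesssim\sigma^2+\rho u^2+d_3$, and sum \eqref{Three} with $j=3$ over dyadic radii. Then \eqref{Mor2} yields
\[
\int_J\int_2^\infty\bar f'e\,r^2drdt\lesssim1+TR^{-3}+\int_J\int_{1/2}^\infty\bar f\,r^{-7/4}e\,r^2drdt .
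\]
In the last integral, the regions $r\le R_0$ and $r\ge R^2$ contribute at most $C(R_0)TR^{-3}$. For $R_0\le r\le R^2$ we have
\[
\bar f\,r^{-7/4}/\bar f'=\tfrac13r^{-3/4}(1+r/R)\le R_0^{-1/2},
\]
so this part is absorbed by the left hand side. Since $\bar f'\gtrsim1/R$ on $[R/2,4R]$, we obtain (1).

\medskip
(2) In \eqref{Mor}, take $f=R_0^{5/2-K}r^K$ for $r\le R_0$ and $f=r^{5/2}$ for $R_0\le r\le R$, and cut $f$ off on $[R,2R]$. The cutoff region contributes $O(R^{5/2}\F_J(R))$. For $r\le R_0$, the choice of $K$ gives $f'q_*+2fS_*/r\gtrsim fe/r$. For $R_0\le r\le R$, \eqref{Taylor} gives
\[
f'q_*+\frac{2f}rS_*=r^{3/2}\Big(\frac94\sigma^2+\frac14\rho u^2+O(d_3)\Big)\ge r^{3/2}\Big(\frac e2-Cd_3\Big).
\]
By \eqref{Three},
\[
\int_J\int_{R_0}^Rr^{3/2}d_3\,r^2drdt\lesssim R^{7/4}+\int_J\int_{R_0/2}^{4R}r^{3/4}e\,r^2drdt .
\]
The part $r\le R$ of the last integral is absorbed if $R_0$ is large. The rest is $O(R^{7/4}\F_J(R))$. This proves (2).

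\medskip
(3) Let $w=r$ for $r\le\delta$ and $w=0$ for $r\ge2\delta$, with $|w'|\lesssim1$. The momentum equation gives
\[
\int_J\int\Big\{w'(\rho u^2+P)+\frac{2w}rP\Big\}r^2drdt=O(1).
\]
For $r\le\delta$ the expression in braces is $\rho u^2+3P\ge C^{-1}e-C$. For $\delta\le r\le2\delta$ it is $O(1+e)$. This proves (3).
\ebox

\section{Estimates needed for Theorem \ref{T2}}

\subsection{A weighted estimate for the incoming wave}

The errors near the sound cone will all be bounded by
\[
\E:=|b|+e+r(b^2+|ab|+d_3)+r^2(|b|^3+d_6)+r^3(|ab|e+d_5).
\]

\begin{lemma}\label{L-Ghost}
Let $R$ be large and $\Omega_R=\{R\le t\le2R,\ |r-t|\le8t^{2/5}\}$. Then
\[
\iint_{\Omega_R}b^2r^2drdt\lesssim R^{2/5},\qquad\iint_{\Omega_R}\E\,drdt\lesssim R^{-1/10}.
\]
\end{lemma}

\proof
Test the balance law of $\eta_-$ with $\chi(r/R)\arctan((r-t)/R^{2/5})$, where $\chi\in C_0^\infty(0,\infty)$ is nonnegative and equals $1$ on $[1/2,4]$. The terms from the endpoints, from $\chi'$, from $S_-$ and from $\mu$ are $O(1)$. The derivative of the arctangent multiplies $q_--\eta_-=-4b^2+O(d_3)$. By \eqref{Three},
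\[
R^{-2/5}\iint_{\Omega_R}b^2r^2drdt\lesssim1+R^{-2/5}R^{1/4}\lesssim1 .
\]
For the second estimate we use this bound, Lemma \ref{L-Int}, $|\Omega_R|\lesssim R^{7/5}$, $\iint_{\Omega_R}e\,r^2\lesssim R$ and H\"older's inequality. The integrals of the nine terms of $\E$ are, in order, bounded by constant multiples of
\[
R^{-1/10},\ R^{-1},\ R^{-3/5},\ R^{-3/10},\ R^{-3/4},\ R^{-1/5},\ R^{-2},\ R^{-1/4},\ R^{-1/4}.
\]
For the sixth we interpolate between $b^2$ and $d_6$, and for the eighth between $a^2b^2$ and $d_4$.
\ebox

\subsection{Transport of the radiation}

We put
\[
D_\pm:=r^2\eta_\pm+r\phi(m\pm\sigma)+\tfrac12\phi^2,\qquad
\mathcal R:=r^2d_3+r^{1/2}e+r^{-5/2}.
\]
For $r\ge1$ we have
\begin{equation}\label{D}
|D_\pm|\lesssim r^2e+\phi^2,\qquad D_++D_-=2r^2\eta_0+\partial_r(r\phi^2).
\end{equation}
By \eqref{Three}, we also have for $R\ge1$
\begin{equation}\label{R}
\int_J\int_R^{2R}\mathcal R\,drdt\lesssim R^{1/4}(1+|J|/R).
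\end{equation}

\begin{lemma}\label{L-Rad}
For $r>1$,
\[
(\partial_t\pm\partial_r)D_\pm=\partial_rV_\pm+W_\pm+\mu^{\psi_0\pm\psi_*},\qquad|V_\pm|+r|W_\pm|\lesssim\mathcal R .
\]
\end{lemma}

\proof
We have $D_\pm=r^2\eta_\pm\pm r\sigma\phi+\frac12\partial_r(r\phi^2)$. Dividing \eqref{Eq-phi} by $r$ gives
\[
\partial_t(r\sigma\phi)+\tfrac12\partial_r^2(r\phi^2)=r(\rho u^2-\sigma P+\sigma N).
\]
Together with \eqref{Bal}, this proves the identity with
\[
V_\pm=r^2(\pm\eta_\pm-q_\pm)+r\phi(\sigma+\partial_t\phi),\qquad
W_\pm=2rS_\pm\pm r(\rho u^2-\sigma P+\sigma N).
\]
By \eqref{phi}, $\sigma+\partial_t\phi=N+O(e)$. By \eqref{Taylor}, $2S_\pm\pm(\rho u^2-\sigma P)=O(d_3)$. The bounds now follow from \eqref{Hardy} and $|\sigma|\lesssim e+\sqrt e$.
\ebox

\subsection{Genuine nonlinearity}

The function $\psi=1+\xi$ has the relative entropy $\alpha:=\sigma+m$ and the relative flux $\beta:=m+\rho u^2+P$. They satisfy
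\begin{equation}\label{ba}
0\le\beta-\alpha=\rho u^2+2\theta\Pi\lesssim e .
\end{equation}

\begin{lemma}\label{L-GNL}
We have $[1+\xi,\psi_0+\psi_*]=\frac23(1+\theta)a^4+O(|ab|e+d_5)$.
\end{lemma}

\proof
For $e>e_*$ this follows from Lemma \ref{L-Size}. Near $(1,0)$ the bracket is the smooth function
\[
\alpha(q_+-\eta_+)-(\beta-\alpha)\eta_+
\]
of $(a,b)$, which vanishes to fourth order by \eqref{Taylor}. It suffices to find its coefficients of $a^4$ and $b^4$. On $a=0$ we have $\alpha=O(b^2)$ and $\eta_+=O(b^3)$, so the bracket is $O(b^5)$.

The curve $b=0$ is an outgoing simple wave, along which $dq_+=(u+c)\,d\eta_+$ and $u+c=1+(1+\theta)a$. To leading order, on this curve,
\[
\alpha=2a,\qquad\eta_+=2a^2,\qquad\beta-\alpha=(1+\theta)a^2,\qquad q_+-\eta_+=\tfrac43(1+\theta)a^3 .
\]
This gives the stated coefficient.
\ebox

\section{Dissipation argument for Theorem \ref{T2}}

We call a regular time $t$ \emph{good} if $\int_{t/2}^{2t}d_3r^2dr\le C_1t^{-3/4}$. By \eqref{Three}, we can fix $C_1$ so that $[T,2T]$ contains good times for every $T\ge2$.

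\begin{proposition}\label{P2}
As $t\to\infty$ through good times,
\[
\int_{|r-t|\le t^{3/10}}a^2r^2dr\to0 .
\]
\end{proposition}

\subsection{Proof of Theorem \ref{T2}}

Fix a regular time $t_0$ and a large number $\Lambda$. Let $T\to\infty$, and let $t_1\in[T,2T]$ be regular. All terms $o(1)$ below are uniform in $t_1$. Choose a smooth $w(r)$ with
\[
w=0\ \text{ for }r\le T/\Lambda^2,\qquad w=1\ \text{ for }r\ge T/\Lambda,\qquad0\le w'\le\frac2{r\log\Lambda}.
\]
By \eqref{D} and \eqref{Hardy},
\begin{equation}\label{Split}
2\int w\,\eta_0\,r^2dr\le\int w(D_++D_-)\,dr+\frac C{\log\Lambda}\qquad\text{at }t=t_1 .
\end{equation}
Split $w=w^{\rm in}+w^{\rm out}$ smoothly at scale $T$, with $w^{\rm in}$ supported in $r\le5T$ and $w^{\rm out}$ in $r\ge4T$. Let $t_2\in[T^{7/2},2T^{7/2}]$ be good. We apply Lemma \ref{L-Rad} three times:
\begin{itemize}
\item to $D_-$ with the weight $w(r+t-t_1)$, on $[t_0,t_1]$;
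\item to $D_+$ with the weight $w^{\rm out}(r-t+t_1)$, on $[t_0,t_1]$;
\item to $D_+$ with the weight $w^{\rm in}(r-t+t_1)$, on $[t_1,t_2]$.
\end{itemize}
Each weight is supported in $r\ge T/\Lambda^2$, and its support meets a shell $R\le r\le2R$ during a time $O_\Lambda(R)$. Its derivative is $O_\Lambda(1/T)$ and is supported in $r\lesssim T^{7/2}$. By \eqref{R}, each weighted integral of $D_\pm$ changes over its time interval by at most
\[
C_\Lambda\big(T^{7/8-1}+T^{-3/4}\big)+C\mu(\{r\ge T/\Lambda^2\})=o(1).
\]

At time $t_0$, the first two weights are supported in $r\ge T-t_0$. Since $D_\pm(t_0,\cdot)$ is integrable on $(1,\infty)$, these two integrals are $o(1)$. At time $t_2$, the third weight is supported in $|r-t_2|\le4T\le t_2^{3/10}$. There
\[
|D_+|\lesssim r^2(a^2+d_3)+r^{1/2}(\sqrt e+e)+r^{-1}.
\]
The integral of the first term is $o(1)$ by Proposition \ref{P2}, and the others contribute $O((T/t_2)^{1/2})$. Hence the right hand side of \eqref{Split} is at most $C/\log\Lambda+o(1)$.

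We average over $t_1$. The difference $e-\eta_0=O(d_6)$ is handled by \eqref{Six}, and the region $r\le T/\Lambda$ by Theorem \ref{T1}. This gives
\[
\limsup_{T\to\infty}\frac1T\int_T^{2T}E(t)\,dt\le\frac C\Lambda+\frac C{\log\Lambda}.
\]
Letting $\Lambda\to\infty$ and summing over dyadic intervals, we obtain the theorem.
\ebox

\subsection{Proof of Proposition \ref{P2}}

Fix $0<\varepsilon<1$ and a large good time $t_2$. We write $o(1)$ for quantities that vanish as $t_2\to\infty$ with $\varepsilon$ fixed. Implicit constants do not depend on $\varepsilon$. Put $z=r-t$.

By the pigeonhole principle, there is an $L$ with $\varepsilon^{-3}t_2^{3/10}\le L\le t_2^{2/5}$ such that
\begin{equation}\label{Gap}
\int_{\varepsilon^3L\le|z|\le8L}e\,r^2dr=o(1)\qquad\text{at }t=t_2 .
\end{equation}
Let $S=\varepsilon L^{3/2}$, and let $t_3$ be a good time with $S\le\log(t_3/t_2)\le S+1$. All double integrals below are over
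\[
\Omega=\{t_2\le t\le t_3,\ |z|\le8L\}
\]
or over the indicated part of it. In $\Omega$ we have $r\sim t$. By Lemma \ref{L-Ghost} and the finiteness of $\mu$,
\begin{equation}\label{Small}
\iint\E+\mu(\Omega)=o(1),\qquad\iint a^2r\lesssim S .
\end{equation}
It suffices to show that
\[
B:=\int_{|z|\le L}a^2r^2dr\Big|_{t=t_2}\lesssim\varepsilon^{1/4}+o(1).
\]

\subsubsection{The estimate for $a^4$}

Let $w(z)$ and $w_1(z)$ be cutoffs with values in $[0,1]$, supported in $|z|\le8L$. Assume that $|w'|+|w_1'|\lesssim1/L$ and that $w_1=1$ on the support of $w$. Apply Lemma \ref{L-Bil} on $[t_2,t_3]$ with
\[
\psi_1=1+\xi,\qquad\chi_1=rw_1,\qquad\psi_2=\psi_0+\psi_*,\qquad\chi_2=r^2w^2 .
\]
Then $|\Theta_1|\lesssim\sqrt L$, $|\Theta_2|\lesssim1$, $n_1=0$ and $n_2=o(1)$. By \eqref{Taylor} and \eqref{ba},
\begin{align*}
G_1&=rw_1'(\beta-\alpha)+w_1(P-m-\rho u^2)=O(r|w_1'|a^2+\E),\\
G_2&=2r^2ww'(q_+-\eta_+)+2rw^2S_+=O(r^2w|w'||a|^3+\E).
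\end{align*}
Put $I=\iint w^2a^4r^3$, which is finite. Let $Y$ be the integral of $a^2r$ over the union of the supports of $w'$ and $w_1'$. The Schwarz inequality and \eqref{Small} give
\begin{equation}\label{G}
\iint|G_1|\lesssim\frac YL+o(1),\qquad\iint|G_2|\lesssim\frac{\sqrt{IY}}L+o(1).
\end{equation}
We use Lemma \ref{L-GNL} and absorb the term $\sqrt{IY/L}$. This yields
\begin{equation}\label{I}
\tfrac13(1+\theta)I\le\M(t_2)-\M(t_3)+CY/L+o(1)\sqrt L .
\end{equation}
First take $w=1$ for $|z|\le5L$. Since $|\M|\lesssim\sqrt L$ and $Y\lesssim S\le L^{3/2}$, we obtain
\begin{equation}\label{I0}
\iint_{|z|\le5L}a^4r^3\lesssim\sqrt L .
\end{equation}

\subsubsection{The estimate for the energy flux}

Let $\chi(z)$ be a cutoff supported in $|z|\le5L$, with $|\chi'|\lesssim1/L$. Use the balance law of $\eta_+$, together with \eqref{Small} and \eqref{I0}. For regular $t\in[t_2,t_3]$, the integral $\int\chi\eta_+r^2dr$ differs from its value at $t_2$ by at most
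\[
\frac CL\iint_{|z|\le5L}|a|^3r^2+o(1)\lesssim\frac{L^{1/4}S^{1/2}}L+o(1)=\varepsilon^{1/2}+o(1).
\]
We integrate this against $dt/t$ and use $\eta_+=2a^2+O(d_3)$.

Take first $\chi=1$ for $2L\le|z|\le4L$, with support in $L\le|z|\le5L$. By \eqref{Gap},
\begin{equation}\label{Edge}
\iint_{2L\le|z|\le4L}a^2r\lesssim S\,(\varepsilon^{1/2}+o(1)).
\end{equation}
Take next $\chi=1$ for $|z|\le L$, with support in $|z|\le2L$. Since $t_2$ is good,
\begin{equation}\label{Center}
\iint_{|z|\le2L}a^2r\gtrsim S\,(B-C\varepsilon^{1/2}-o(1))_+ .
\end{equation}

\subsubsection{The improved estimate for $a^4$}

We return to \eqref{I}. Now take $w=1$ for $|z|\le2L$, with support in $|z|\le3L$, and take $w_1$ supported in $|z|\le4L$. By \eqref{Edge},
\[
Y/L\lesssim\sqrt L\,(\varepsilon^{3/2}+o(1)).
\]
At time $t_2$ we split the integral defining $\Theta_1$ at $|z|=\varepsilon^3L$. By \eqref{Gap} and the Schwarz inequality,
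\[
\sup_r|\Theta_1(t_2,r)|+|\M(t_2)|\lesssim\sqrt L\,(\varepsilon^{3/2}+o(1)).
\]
At time $t_3$ only a lower bound is needed. By \eqref{ba},
\[
(\partial_t+\partial_r)\Theta_1=rw_1(\beta-\alpha)+\int_r^\infty G_1\,dr'\ge-\int|G_1|\,dr' .
\]
Hence \eqref{G} gives $\Theta_1(t_3,\cdot)\ge-C\sqrt L\,(\varepsilon^{3/2}+o(1))$. Since $\eta_+=2a^2+O(d_3)$ and $t_3$ is good, $\M(t_3)$ satisfies the same lower bound. Therefore \eqref{I} becomes
\[
I\lesssim\sqrt L\,(\varepsilon^{3/2}+o(1)).
\]
Finally, $\iint r^{-1}\lesssim LS$. So \eqref{Center} and the Schwarz inequality give
\[
(B-C\varepsilon^{1/2}-o(1))_+^2\lesssim\frac{IL}S\lesssim\varepsilon^{1/2}+o(1).
\]
This is the required bound for $B$.
\ebox

\section{Appendices}

\subsection{Positivity for the polynomial entropies}

Let $\hat\eta$ and $\hat q$ be as in \eqref{Cubic}, and put $X=e\,\hat q-u(e+P)\,\hat\eta$.

\begin{lemma}\label{L-Alg}
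If $0<\rho\le1$ and $(\rho,u)\ne(1,0)$, then $\hat q>0$ and $X>0$. In a neighborhood of $(1,0)$ we have $X\gtrsim a^2b^2+e^3$.
\end{lemma}

\proof
Put $g=\gamma-1\in(0,2]$, $k=1+2g$, $\zeta=-H$ and $x=\rho^g=1-g\zeta$. Define $y$ and $w$ by
\[
\frac1\rho=(1-g\zeta)^{-1/g}=1+\zeta+\frac\gamma2\zeta w,\qquad w=\zeta(1+ky).
\]
The binomial series shows that, for $g|\zeta|<1$,
\[
y=\sum_{n\ge1}y_n\zeta^n,\qquad y_1=\frac13,\qquad y_{n+1}=\frac{1+(n+2)g}{n+3}\,y_n .
\]
Direct computation gives
\[
\Pi=\tfrac12\rho\zeta w,\qquad\Gamma=\tfrac12\rho\zeta^2(1+y),\qquad-P=\rho\zeta(1+w/2).
\]
For $\zeta=0$ we have $\hat q=\gamma u^4/6+u^2/2$ and $X=u^4/4$. We assume $0<\zeta<1/g$ until the last step.

\medskip
\emph{The sign of $\hat q$.} We have
\[
\hat q/\rho=\frac\gamma6u^4-\Big(\zeta-\frac x2\Big)u^2+\frac{\zeta^2}2(1+y).
\]
This is positive if $3(\zeta-x/2)_+^2<\gamma\zeta^2(1+y)$. Put $h=g\zeta\in[0,1]$. Since $y\ge\zeta/3+\zeta^2/12+h\zeta/4$, it suffices to show that
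\[
3\Big(\zeta+\frac{h-1}2\Big)_+^2<\zeta(\zeta+h)\Big(1+\frac\zeta3+\frac{\zeta^2}{12}\Big)+\frac{h\zeta^3}4 .
\]
The left hand side is convex in $h$ and the right hand side is affine, so we need only check $h=0$ and $h=1$.

For $h=0$, the claim is that $\zeta^4+4\zeta(\zeta-3)^2>9$ when $\zeta\ge1/2$. The second term exceeds $9$ on $[1/2,7/4]$, and the first does for $\zeta\ge7/4$. For $h=1$, the claim is that $\zeta^3+4(\zeta-1)(2\zeta-3)>0$. The second term is at least $-1/2$, and it is negative only where $\zeta>1$.

\medskip
\emph{The sign of $X$.} Since $X=e(\hat q-u\hat\eta)-u\hat\eta P$, we find $X/\rho^2=A_2u^4-A_1u^2+A_0$, where
\begin{gather*}
A_2=\frac{x+2/\rho}{12}=\frac{3+(2-g)\zeta+\gamma\zeta w}{12},\\
A_1=\frac{\zeta^2}2\big(1-\gamma y+(1+\theta)w\big),\qquad A_0=\frac{\zeta^4}4(1+y)(1+ky).
\end{gather*}
Expanding gives $4A_0A_2-A_1^2=\zeta^4\Delta/4$, with
\[
\Delta=\frac\gamma3(w+2)(6y+wy-2w)-\frac{g^2}4(w-2y)^2 .
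\]
We show that $\Delta>0$. By the recursion for $y_n$,
\begin{align}
6y+wy-2w&=\zeta\Big(ky^2+\sum_{n\ge1}\frac{3-n+2ng}{n+3}\,y_n\zeta^n\Big),\label{Ser1}\\
w-2y&=\zeta\Big(\frac13+\sum_{n\ge1}\frac{n+1+2g}{n+3}\,y_n\zeta^n\Big).\label{Ser2}
\end{align}
The fraction in \eqref{Ser1} is at least $g/2$ for $n\le3$, and at least $g/2-(1-3g/2)_+$ for $n\ge4$. For $n\ge4$ we have $y_n\le(1/6+g)y_{n-1}$. Together with $\zeta\le3y$, this gives
\[
\sum_{n\ge4}y_n\zeta^n\le(\tfrac12+3g)\,y^2 .
\]
Since $(1-3g/2)_+(1/2+3g)<1$, we obtain $6y+wy-2w>\zeta(gy/2+2gy^2)$. Hence the first term of $\Delta$ exceeds
\[
\tfrac13\gamma g\,\zeta y+\tfrac43\gamma g\,\zeta y^2 .
\]
By \eqref{Ser2}, $0<w-2y\le\zeta(1/3+3y/2)$. Using $\zeta\le3y$ and $g\zeta\le1$, we get
\[
\frac{g^2}4(w-2y)^2\le\frac{g^2}4\zeta^2\Big(\frac29+\frac92y^2\Big)\le\frac{g^2}6\zeta y+\frac98g\,\zeta y^2 .
\]
Therefore $\Delta>0$ and $X>0$.

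\medskip
\emph{The bound near $(1,0)$.} For small $\zeta$ of either sign, \eqref{Ser1} and \eqref{Ser2} give
\[
\Delta=\frac{4\gamma^2-g^2}{36}\,\zeta^2+O(\zeta^3).
\]
Completing the square, we obtain $X\gtrsim(u^2-U)^2+\zeta^6$, where $U=A_1/(2A_2)=\zeta^2+O(\zeta^3)$. It follows that $X\gtrsim u^6+\zeta^6\gtrsim e^3$. Since $u^2-U=4ab+O(e^{3/2})$, we also get $X\gtrsim a^2b^2$.
\ebox

\subsection{Vanishing viscosity limits}

Let $(\rho_n,u_n)$, with $\rho_n>0$, be smooth functions on domains which exhaust $Q$. Assume that they solve the mass equation and
\[
\partial_tm_n+\partial_r(\rho_nu_n^2+p_n)+\frac2r\rho_nu_n^2=\partial_r\tau_n+\frac2r(\tau_n-\tau_n'),
\]
where the radial and angular viscous stresses satisfy $|\tau_n|+|\tau_n'|\le C\nu_n(|\partial_ru_n|+|u_n|/r)$ for some function $\nu_n>0$.

\begin{proposition}\label{P3}
Suppose that $\nu_n\to0$ in $L^1_{\rm loc}(Q)$, that $\rho_n^{\gamma+1}+\rho_n|u_n|^3$ is bounded in $L^1_{\rm loc}(Q)$, and that
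\begin{equation}\label{Diss}
\sup_n\iint\mathcal D_n\,drdt<\infty,\qquad
\mathcal D_n:=\nu_n\Big((\partial_ru_n)^2+\frac{u_n^2}{r^2}+(\partial_rc_n)^2\Big)r^2 .
\end{equation}
Suppose also that $(\rho_n,m_n)$ converges almost everywhere to a radial weak solution of the Euler equations on $\mathbb R^3$ with bounded energy. Then the limit satisfies {\rm(S1)--(S3)}.
\end{proposition}

\proof
Fatou's lemma gives (S1), and the mass equation on $\mathbb R^3$ gives (S2). For $\psi\in\Psi$, the local bounds imply that $\eta^\psi$, $q^\psi$ and $S^\psi$ converge in $L^1_{\rm loc}$. With $\eta_m=\av{\psi'(\xi)}$, the entropy production of the $n$th flow is
\[
\partial_r(r^2\eta_m\tau_n)-2r\eta_m\tau_n'-r^2\tau_n\partial_r\eta_m .
\]
Here $\eta_m$ is bounded, and $\tau_n,\tau_n'\to0$ in $L^1_{\rm loc}$ by the Schwarz inequality. So the first two terms tend to zero as distributions. Since
\[
|\partial_r\eta_m|\le\|\psi''\|_\infty\big(|\partial_ru_n|+|\partial_rc_n|/\theta\big),
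\]
the third term is bounded by $C\|\psi''\|_\infty\mathcal D_n$. Thus (S3) holds with $\mu$ a weak limit of a subsequence of $C\mathcal D_n$.
\ebox

Chen and Wang \cite{CW} obtain a global solution for any radial data of finite relative energy. It is an iterated limit of smooth Navier--Stokes flows in annuli, with $\nu=\varepsilon(\rho+\delta\rho^\alpha)$ for a fixed exponent $\alpha<1$, and we take a diagonal sequence. The local bounds in Proposition \ref{P3} are their higher integrability estimates. The bound \eqref{Diss} is the sum of their energy estimate and their Bresch--Desjardins entropy estimate \cite{BD}, both of which are uniform in time. Hence Theorems \ref{T1} and \ref{T2} apply to these solutions. This application is the only place where we rely on \cite{CW}.

\begin{thebibliography}{99}
\small
\bibitem{Alinhac} S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, Invent. Math. 145 (2001).
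\bibitem{BD} D. Bresch, B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, Comm. Math. Phys. 238 (2003).
\bibitem{CF} G.-Q. Chen, H. Frid, Decay of entropy solutions of nonlinear conservation laws, Arch. Ration. Mech. Anal. 146 (1999).
\bibitem{CP} G.-Q. Chen, M. Perepelitsa, Vanishing viscosity solutions of the compressible Euler equations with spherical symmetry and large initial data, Comm. Math. Phys. 338 (2015).
\bibitem{CW} G.-Q. Chen, Y. Wang, Global solutions of the compressible Euler equations with large initial data of spherical symmetry and positive far-field density, Arch. Ration. Mech. Anal. 243 (2022); arXiv:2005.13725.
\bibitem{DOW} C. De Lellis, F. Otto, M. Westdickenberg, Minimal entropy conditions for Burgers equation, Quart. Appl. Math. 62 (2004).
\bibitem{DKM} T. Duyckaerts, C. Kenig, F. Merle, Classification of radial solutions of the focusing, energy-critical wave equation, Camb. J. Math. 1 (2013).
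\bibitem{GR} D. Ginsberg, I. Rodnianski, The stability of irrotational shocks and the Landau law of decay, arXiv:2403.13568.
\bibitem{GL} J. Glimm, P. D. Lax, Decay of solutions of systems of nonlinear hyperbolic conservation laws, Mem. Amer. Math. Soc. 101 (1970).
\bibitem{GP} F. Golse, B. Perthame, Optimal regularizing effect for scalar conservation laws, Rev. Mat. Iberoam. 29 (2013).
\bibitem{KSS} M. Keel, H. F. Smith, C. D. Sogge, Almost global existence for some semilinear wave equations, J. Anal. Math. 87 (2002).
\bibitem{Klainerman} S. Klainerman, Uniform decay estimates and the Lorentz invariance of the classical wave equation, Comm. Pure Appl. Math. 38 (1985).
\bibitem{Landau} L. D. Landau, On shock waves at large distances from the place of their origin, J. Phys. USSR 9 (1945).
\bibitem{LW} P. G. LeFloch, M. Westdickenberg, Finite energy solutions to the isentropic Euler equations with geometric effects, J. Math. Pures Appl. 88 (2007).
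\bibitem{LNS} H. Lindblad, M. Nakamura, C. D. Sogge, Remarks on global solutions for nonlinear wave equations under the standard null conditions, J. Differential Equations 254 (2013).
\bibitem{LR} H. Lindblad, I. Rodnianski, Global existence for the Einstein vacuum equations in wave coordinates, Comm. Math. Phys. 256 (2005).
\bibitem{LPT} P.-L. Lions, B. Perthame, E. Tadmor, Kinetic formulation of the isentropic gas dynamics and $p$-systems, Comm. Math. Phys. 163 (1994).
\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski, J. Szeftel, On the implosion of a compressible fluid I, II, Ann. of Math. 196 (2022).
\bibitem{Morawetz} C. S. Morawetz, Time decay for the nonlinear Klein--Gordon equation, Proc. Roy. Soc. London Ser. A 306 (1968).
\bibitem{Sideris} T. C. Sideris, Formation of singularities in three-dimensional compressible fluids, Comm. Math. Phys. 101 (1985).
\bibitem{Yin} H. Yin, Formation and construction of a shock wave for 3-D compressible Euler equations with the spherical initial data, Nagoya Math. J. 175 (2004).
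\end{thebibliography}

\end{document}
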